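\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbf V}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Optimal initial data for a ligand-receptor system]{Ligand-receptor dynamics on a moving domain: optimal initial data, smoothing and global Lipschitz stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-negative solutions of the ligand-receptor bulk-surface system of Alphonse, Elliott and Terra on a moving domain in any dimension. They are in one-to-one correspondence with the triples of finite non-negative initial measures for which the common part of the ligand and receptor measures charges no set of zero Newtonian capacity. In particular, the system is well posed for all non-negative integrable data. Every solution is bounded for positive times, with the rates of the heat equation. The solution map is globally Lipschitz from total variation to $L^1$, with a constant independent of the data and of the binding rate. For the remaining data we identify exactly the mass that binds instantaneously. The results extend to a class of monotone binding laws, for which the capacity condition becomes a Wiener-type test.
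\end{abstract}
\maketitle

\section{Introduction}
This paper determines the initial states from which a model of ligand-receptor binding on a moving cell can be solved. Let $d\ge1$. For $t\in[0,T]$, let $\Omega(t)\subset\R^{d+1}$ be the bounded region between a closed hypersurface $\Gamma(t)$ and an outer boundary $\partial D(t)$, with outward unit normal $\nu$. Given material velocities $\V_\Omega$ and $\V_\Gamma$, we consider
\begin{equation}\label{eq:model}
\begin{aligned}
u_t+\nabla\cdot(u\V_\Omega)-\delta_\Omega\Delta u&=0&&\text{in }\Omega(t),\\
\delta_\Omega\nabla u\cdot\nu+u(\V_\Gamma-\V_\Omega)\cdot\nu&=r&&\text{on }\Gamma(t),\\
\nabla u\cdot\nu&=0&&\text{on }\partial D(t),\\
\partial^\bullet w+w\nabla_\Gamma\cdot\V_\Gamma-\delta_\Gamma\Delta_\Gamma w&=r&&\text{on }\Gamma(t),\\
\partial^\bullet z+z\nabla_\Gamma\cdot\V_\Gamma-\delta_{\Gamma'}\Delta_\Gamma z&=-r&&\text{on }\Gamma(t).
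\end{aligned}
\end{equation}
Here $\partial^\bullet$ is the time derivative along $\V_\Gamma$, the reaction term is
\[
r=\frac1{\delta_{k'}}z-\frac1{\delta_k}F(u,w),
\]
and $\delta_\Omega,\delta_\Gamma,\delta_{\Gamma'},\delta_k,\delta_{k'}$ are positive constants. The principal case is $F(u,w)=uw$.

For this case and bounded data, Alphonse, Elliott and Terra \cite{AET} proved global existence when $d\le3$, and boundedness and uniqueness when $d\le2$. Caetano, Elliott and Tang \cite{CET} removed the restrictions on $d$ by maximal regularity and duality, again for bounded data. To our knowledge, theirs is the strongest well posedness theorem available for \eqref{eq:model}. Morgan and Tang \cite{MT} treat general bulk-surface systems with regular data on fixed domains, and singular limits of \eqref{eq:model} are studied in \cite{ACEV}. For reaction-diffusion systems posed on a single domain there are existence results with integrable or measure data, see \cite{Pierre,LP}, and \cite{BGY} for existence and uniqueness results for systems with mutual absorption.

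We replace boundedness of the data by a condition that is both necessary and sufficient. At small scales the binding term is critical for $u_0\in L^{(d+1)/2}$ and $w_0\in L^d$, so integrable data are already supercritical in the physical dimension $d=2$. Moreover, the constant in the continuous dependence estimate of \cite{AET} depends on $\delta_k$ and on the supremum norms of the solutions. We therefore prove estimates in which the size of the binding term plays no role. They come from comparing $z$ with the bulk quantity $u$, which gains half a power of time over the usual comparison with $w$.

The form of the answer is modelled on the theory of $v_t-\Delta v+v^q=0$. There, non-existence for point masses is due to Brezis and Friedman \cite{BF}, the capacity criterion to Baras and Pierre \cite{BP}, and initial traces to Marcus and V\'eron \cite{MV}. The idea of truncating the nonlinearity and identifying a reduced measure is taken from Brezis, Marcus and Ponce \cite{BMP}. In \eqref{eq:model} each initial measure may be arbitrarily singular on its own, and only the overlap of $u_0$ and $w_0$ is restricted.

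\subsection{Weak formulation of the problem}\label{sec:weak}
Write $\Omega=\Omega(0)$, $\Gamma=\Gamma(0)$, $\Sigma_t=(0,t)\times\Gamma$ and $\Sigma=\Sigma_T$. We work in the setting of \cite{AET}, which we spell out as follows.
\begin{enumerate}
\item $\Omega$ is a bounded Lipschitz domain. Its boundary is the disjoint union of a compact $C^3$ hypersurface $\Gamma$ without boundary and the compact set $\partial D(0)$.
\item The flow $\Phi_t$ of a $C^1$ field $\V_p$ gives $C^2$-diffeomorphisms $\overline\Omega\to\overline{\Omega(t)}$, with bounds uniform in $t$. Moreover $\Phi_t(\Gamma)=\Gamma(t)$ and $\Phi\in C^3([0,T]\times\Gamma)$.
\item $\V_\Omega$ and $\V_\Gamma$ are $C^1$, $\V_\Gamma-\V_p$ is tangent to $\Gamma(t)$, and $\V_\Omega-\V_p$ is tangent to $\partial D(t)$.
\end{enumerate}

Let $J$ and $J_\Gamma$ be the volume and area Jacobians of $\Phi_t$. Let $\mathbf M$ and $\mathbf M_\Gamma$ be the inverses of the differentials of $\Phi_t$ and $\Phi_t|_\Gamma$. From now on $u,w,z$ denote the densities $J\,u\circ\Phi_t$, $J_\Gamma\,w\circ\Phi_t$, $J_\Gamma\,z\circ\Phi_t$ on the reference domain. This change preserves the initial data and the $L^1$ norms, and it alters $L^\infty$ norms by bounded factors.

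Put $X_1=\overline\Omega$, $X_2=X_3=\Gamma$, $n_1=d+1$ and $n_2=n_3=d$. Each equation of \eqref{eq:model} takes the form
\begin{equation}\label{eq:lin}
\langle v_t,\varphi\rangle+\int_{X_i}(A_i\nabla v+b_iv)\cdot\nabla\varphi=\int_\Gamma h\varphi\qquad\text{for all }\varphi\in H^1(X_i),
\end{equation}
with tangential gradients for $i=2,3$. The coefficients are
\begin{align*}
A_1&=\delta_\Omega\mathbf M\mathbf M^T,&b_1&=-A_1\nabla\log J-\mathbf M\,(\V_\Omega-\V_p)\circ\Phi_t,\\
A_2&=\delta_\Gamma\mathbf M_\Gamma\mathbf M_\Gamma^T,&b_2&=-A_2\nabla\log J_\Gamma-\mathbf M_\Gamma(\V_\Gamma-\V_p)\circ\Phi_t,
\end{align*}
and $A_3,b_3$ are obtained from $A_2,b_2$ by replacing $\delta_\Gamma$ with $\delta_{\Gamma'}$. The sources for $u,w,z$ are $h=r,r,-r$, where now
\[
r=\beta z-f,\qquad \beta=\delta_{k'}^{-1},\qquad f=\widehat F(u,w):=\delta_k^{-1}J_\Gamma\,F(u/J,w/J_\Gamma).
\]
We write $L_i^*\varphi=\nabla\cdot(A_i\nabla\varphi)-b_i\cdot\nabla\varphi$. The $A_i$ are uniformly elliptic and Lipschitz in space, and the $b_i$ are bounded. In $C^3$ charts, $L_3^*$ has $C^1$ coefficients.

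A solution of \eqref{eq:lin} in $L^2(H^1)\cap H^1((H^1)^*)$ is called \emph{variational}. Let $G_i$ be the fundamental solution of \eqref{eq:lin}, whose standard properties are recalled in Appendix \ref{sec:prelim}. For a finite measure $\mu$ on $X_i$ and $h\in L^1(\Sigma)$, set
\[
S_i\mu(t,x)=\int_{X_i}G_i(t,x;0,y)\,d\mu(y),\qquad
\G_ih(t,x)=\int_0^t\!\!\int_\Gamma G_i(t,x;s,y)h(s,y)\,dy\,ds.
\]
By \emph{data} we mean finite non-negative Borel measures $u_0$ on $\overline\Omega$ and $w_0,z_0$ on $\Gamma$. The total variation norm is denoted by $\|\cdot\|$.

\begin{defn}\label{def:sol}
A solution with data $(u_0,w_0,z_0)$ is a triple of non-negative Borel functions, $u$ on $(0,T]\times\overline\Omega$ and $w,z$ on $(0,T]\times\Gamma$, such that $z,f\in L^1(\Sigma)$ and
\begin{equation}\label{eq:duhamel}
u=S_1u_0+\G_1r,\qquad w=S_2w_0+\G_2r,\qquad z=S_3z_0-\G_3r.
\end{equation}
These identities are required a.e.\ in $X_i$ for every $t$, and the first one also a.e.\ on $\Sigma$.
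\end{defn}

Non-negative weak solutions in the sense of \cite{AET,CET} have $r\in L^2(\Sigma)$, so they are solutions in this sense by Lemma \ref{lem:kernel}. The same lemma shows that a solution attains its data weakly-$*$ as $t\to0$, and that it is a solution on each $[\tau,T]$ with its value at $\tau$ as data. It also gives the conservation laws
\begin{equation}\label{eq:mass}
\int_\Omega u(t)+\int_\Gamma z(t)=M_1:=\|u_0\|+\|z_0\|,\qquad
\int_\Gamma (w+z)(t)=M_2:=\|w_0\|+\|z_0\|.
\end{equation}
Integrating the identity for $z$ yields
\begin{equation}\label{eq:fL1}
\|f\|_{L^1(\Sigma)}\le(1+\beta T)M_2.
\end{equation}

\subsection{Main results}
All of the results hold for every $d\ge1$ and every $T>0$. Let $\mathcal N(x)=|x|^{1-d}$ if $d\ge2$, and $\mathcal N(x)=\log(2+1/|x|)$ if $d=1$. A Borel set in $\R^{d+1}$ is \emph{polar} if it is null for every finite non-negative measure $\mu$ of finite energy $\int\mathcal N*\mu\,d\mu$. These are the sets of zero Newtonian capacity (logarithmic capacity if $d=1$). We denote by $u_0\wedge w_0$ the largest measure lying below both $u_0$ and $w_0$. It is carried by $\Gamma$.

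\begin{theorem}[Global existence]\label{thm:main}
Let $F(u,w)=uw$. The system \eqref{eq:model} has a solution with data $(u_0,w_0,z_0)$ if and only if
\begin{equation}\label{eq:cap}
(u_0\wedge w_0)(P)=0\qquad\text{for every polar set }P.
\end{equation}
The solution is unique.
\end{theorem}

\begin{remark}
Condition \eqref{eq:cap} holds if $u_0(\Gamma)=0$, in particular if $u_0\in L^1(\Omega)$. It also holds if $w_0\in L^1(\Gamma)$, because surface measure has finite energy. In either case the other two measures are arbitrary. The condition fails if $u_0$ and $w_0$ have a common atom.
\end{remark}

The next three theorems need only the following assumption.
\begin{itemize}
\item[(F1)] $F$ is locally Lipschitz on $[0,\infty)^2$, non-decreasing in each variable, and $F(a,0)=F(0,b)=0$.
\end{itemize}
We call a constant \emph{structural} if it depends only on $d$, $T$, the geometry, the velocities, the diffusion coefficients and $\delta_{k'}$. Such a constant is independent of the data, of $\delta_k$ and of $F$.

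\begin{theorem}[Boundedness]\label{thm:bounds}
Assume (F1). Every solution satisfies, with a structural constant $C$,
\[
t^{1/2}\|u(t)\|_{L^\infty(\Omega)}+\|w(t)\|_{L^\infty(\Gamma)}+\|z(t)\|_{L^\infty(\Gamma)}\le C(M_1+M_2)\,t^{-d/2}.
\]
It has a representative that is continuous for $t>0$, and it is variational on $(\tau,T)$ for each $\tau>0$. If the data are bounded functions, then it is variational on $(0,T)$ and
\[
\|u\|_\infty+\|w\|_\infty+\|z\|_\infty\le C\big(\|u_0\|_\infty+\|w_0\|_\infty+\|z_0\|_\infty\big).
\]
\end{theorem}

We always use the continuous representative.

\begin{remark}
The powers of $t$ are optimal, as one sees by taking one datum to be a point mass and the other two to be zero. If the bounds on the coefficients of \eqref{eq:lin} are uniform for $t\in[0,\infty)$, then the theorem applied on $[t-1,t]$ bounds the solution by $C(M_1+M_2)$ for all $t\ge1$.
\end{remark}

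\begin{theorem}[Continuous dependence]\label{thm:lip}
Assume (F1). Any two solutions satisfy, for all $t\in(0,T]$,
\begin{multline*}
\|(u-\tilde u)(t)\|_{L^1(\Omega)}+\|(w-\tilde w)(t)\|_{L^1(\Gamma)}+\|(z-\tilde z)(t)\|_{L^1(\Gamma)}\\
\le C\big(\|u_0-\tilde u_0\|+\|w_0-\tilde w_0\|+\|z_0-\tilde z_0\|\big),
\end{multline*}
where $C$ is structural. In particular, solutions are unique.
\end{theorem}

\begin{theorem}[Initial trace]\label{thm:trace}
Assume (F1). Suppose that, for every $\tau\in(0,T)$, the triple $(u,w,z)$ is a solution on $[\tau,T]$ with its value at $\tau$ as data. Then it is a solution on $[0,T]$ for exactly one triple of data.
\end{theorem}

No behaviour at $t=0$ is assumed here. Hence, for $F=uw$, the initial trace is a bijection from the set of all non-negative solutions on $(0,T]$ onto the data satisfying \eqref{eq:cap}.

Theorem \ref{thm:main} is a case of a result for binding laws that also satisfy
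\begin{itemize}
\item[(F2)] there is $m\ge1$ such that $sF(a,b)\le F(sa,sb)\le s^mF(a,b)$ for all $s\ge1$ and $a,b\ge0$.
\end{itemize}
For $\rho,s>0$ and a finite non-negative measure $\lambda$ on $\Gamma$, define
\[
\Psi_\rho(s)=\frac{\rho^{d+2}}{s}\,F\Big(\frac s{\rho^{d+1}},\frac s{\rho^d}\Big),\qquad
\W\lambda(x)=\sum_{j\ge0}\Psi_{2^{-j}}\big(\lambda(B(x,2^{-j}))\big),
\]
where $\Psi_\rho(0)=0$ and balls are closed. By (F2),
\begin{equation}\label{eq:Psi}
\Psi_\rho(s)\le\Psi_\rho(Ns)\le N^{m-1}\Psi_\rho(s)\qquad\text{for }N\ge1.
\end{equation}

\begin{theorem}[Solvability and instantaneous binding]\label{thm:general}
Assume (F1) and (F2). Given any data, let $\lambda=u_0\wedge w_0$, and let $\lambda^*$ be the restriction of $\lambda$ to $\{\W\lambda=\infty\}$.
\begin{enumerate}
\item A solution with these data exists if and only if $\lambda^*=0$.
\item Let $F_n(a,b)=F(T_na,T_nb)$, where $T_na=\min(a^+,n)$. The system with binding law $F_n$ has a unique solution with these data. As $n\to\infty$, it converges pointwise for $t>0$ to the solution of \eqref{eq:model} with data
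\[
(u_0-\lambda^*,\;w_0-\lambda^*,\;z_0+\lambda^*).
\]
\end{enumerate}
\end{theorem}

\subsection{Application to biology}
The unknowns $u,w,z$ are the concentrations of free ligand, free receptor and complex. Measure data describe localised release of ligand and clusters of receptors. The measure $\lambda^*$ is the part of the overlap that binds before diffusion can disperse it. It depends neither on the rate constants nor on the motion.
\begin{itemize}
\item For $F=uw$ and $d=2$, overlap at points or on rectifiable curves binds at once, since these sets are polar. Overlap with a surface density does not.
\item For $F=u^pw^q$ with $p,q\ge1$ we have $\Psi_\rho(s)=(s/\rho^\gamma)^{p+q-1}$, where $\gamma=d-(2-p)/(p+q-1)$. Thus $\W\lambda$ is a potential of Wolff type \cite{HW}.
\item For the Hill law $F=u^pw/(1+u^p)$ with $p\ge1$, considered in \cite{ACEV}, we have $\Psi_\rho\le\rho^2$. All data are then admissible.
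\end{itemize}

\subsection{Outline of the paper}
Theorems \ref{thm:general} and \ref{thm:main} are proved in \S\ref{sec:existence}. That section uses the a priori results of \S\S\ref{sec:bounds}--\ref{sec:trace}, none of which depends on it. Theorem \ref{thm:bounds} is proved in \S\ref{sec:bounds} and Theorem \ref{thm:lip} in \S\ref{sec:lip}. In \S\ref{sec:trace} we prove Theorem \ref{thm:trace} and the necessary condition on the data. Some open questions are in \S\ref{sec:conclusion}, and Appendix \ref{sec:prelim} states the classical tools.

\section{Existence}\label{sec:existence}
Assume (F1) and (F2). In this section constants may depend on $F$, $\delta_k$ and the data, but not on $n$. Since $J$ and $J_\Gamma$ are bounded above and away from zero,
\begin{equation}\label{eq:comp}
C^{-1}F\le\widehat F\le CF.
\end{equation}
The argument has three steps.
\begin{itemize}
\item \textsc{Step 1.} Solve the truncated problem for arbitrary data.
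\item \textsc{Step 2.} Let $n\to\infty$, allowing the binding term to concentrate at $t=0$ as a measure $\sigma$.
\item \textsc{Step 3.} Show that $\sigma=\lambda^*$.
\end{itemize}

\subsection{Existence for the truncated problem}
The function $F_n$ is bounded and Lipschitz on $\R^2$, and it satisfies (F1). For $h\in L^1(\Sigma)$, define $u,w,z$ by \eqref{eq:duhamel} with $h$ in place of $r$, and set
\[
\Theta(h)=\beta z^+-\widehat{F_n}(u,w).
\]
By \eqref{eq:surf}, each $\G_i$ has norm $O(\gamma^{-1/2})$ on $L^1(\Sigma)$ and on $L^\infty(\Sigma)$ when these spaces carry the weight $e^{-\gamma t}$. Hence $\Theta$ is a contraction on $L^1(\Sigma)$ for large $\gamma$. Its fixed point $r$ depends continuously on $(S_1u_0,S_2w_0,S_3z_0)\in L^1(\Sigma)^3$. It remains to check that $u,w,z\ge0$.

Suppose first that the data are bounded functions. Then $\Theta$ is also a contraction on $L^\infty(\Sigma)$, so $r$ is bounded and $u,w,z$ are variational. We have $r\ge0$ where $u<0$ or $w<0$, and $-r\ge0$ where $z<0$. Lemma \ref{lem:kato} with $\varphi=1$, applied to $-u$, $-w$ and $-z$, gives non-negativity.

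General data are weak-$*$ limits of bounded non-negative functions with the same masses. The corresponding free terms in \eqref{eq:duhamel} converge pointwise and are uniformly bounded for $t\ge\tau>0$. Their integrals over $\Sigma_\tau$ are $O(\sqrt\tau)$ by \eqref{eq:surf}. They therefore converge in $L^1(\Sigma)$. So do the fixed points, and non-negativity passes to the limit.

We denote the resulting solution by $(u_n,w_n,z_n)$ and its binding term by $f_n$. It is unique by Theorem \ref{thm:lip}.

\subsection{Passing to the limit in $n$}\label{sec:limit}
By \eqref{eq:mass} and \eqref{eq:fL1}, $z_n$ is bounded in $L^\infty(0,T;L^1(\Gamma))$ and $f_n$ is bounded in $L^1(\Sigma)$. By Theorem \ref{thm:bounds}, the functions $u_n,w_n,z_n,f_n$ are uniformly bounded for $t\ge\tau$, for each $\tau>0$.

Along a subsequence, $z_n\rightharpoonup\bar z$ and $f_n\rightharpoonup\bar f$ weakly-$*$ in every $L^\infty((\tau,T)\times\Gamma)$, with $\bar z,\bar f\in L^1(\Sigma)$. We may also assume weak-$*$ convergence as measures on $[0,T]\times\Gamma$. In that sense the limit of $z_n$ is $\bar z$, while the limit of $f_n$ is $\bar f$ plus a measure $\sigma\ge0$ on $\{0\}\times\Gamma$. We regard $\sigma$ as a measure on $\Gamma$.

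Fix $(t,x)$ with $t>0$. A cutoff in $s$ splits $G_i(t,x;s,y)\mathbf 1_{\{s<t\}}$ into a continuous function on $[0,T]\times\Gamma$ and an integrable function vanishing for $s<t/4$. Thus $(u_n,w_n,z_n)$ converges at every point to
\[
u=S_1(u_0-\sigma)+\G_1\bar r,\qquad w=S_2(w_0-\sigma)+\G_2\bar r,\qquad z=S_3(z_0+\sigma)-\G_3\bar r,
\]
where $\bar r=\beta\bar z-\bar f$. Bounded convergence gives $\bar z=z$ and $\bar f=\widehat F(u,w)$. The measures $u_0-\sigma$ and $w_0-\sigma$ are non-negative, since they are the weak-$*$ limits of $u(t)$ and $w(t)$ as $t\to0$. Hence $\sigma\le\lambda$, and $(u,w,z)$ is a solution with data $(u_0-\sigma,w_0-\sigma,z_0+\sigma)$.

\subsection{The mass bound at time zero}
The next two lemmas show that $\|\sigma\|\le\|\lambda^*\|$.

\begin{lem}\label{lem:sigma}
Let $0\le\mu_1\le u_0$ and $0\le\mu_2\le w_0$ satisfy $F(S_1\mu_1,S_2\mu_2)\in L^1(\Sigma)$. Then
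\[
\|\sigma\|\le\|u_0-\mu_1\|+\|w_0-\mu_2\|.
\]
\end{lem}
\begin{proof}
Put $a=S_1\mu_1$ and $b=S_2\mu_2$. Apply Lemma \ref{lem:kato} with $\varphi=1$ to $u_n-a$ on $(\tau,t)$. By \eqref{eq:duhamel}, $\limsup_{\tau\to0}\|(u_n-a)(\tau)\|_{L^1(\Omega)}\le\|u_0-\mu_1\|$. We obtain
\[
\int_{\Sigma_t\cap\{u_n>a\}}f_n\le\|u_0-\mu_1\|+\beta M_2t.
\]
The same argument applies to $w_n-b$. Where $u_n\le a$ and $w_n\le b$, we have $f_n\le CF(a,b)$. Therefore
\[
\|\sigma\|\le\liminf_{n\to\infty}\int_{\Sigma_t}f_n\le\|u_0-\mu_1\|+\|w_0-\mu_2\|+2\beta M_2t+C\int_{\Sigma_t}F(a,b).
\]
Now let $t\to0$.
\end{proof}

\begin{lem}\label{lem:approx}
For each $\epsilon>0$ there are $\mu_1,\mu_2$ as in Lemma \ref{lem:sigma} such that
\[
\|u_0-\mu_1\|+\|w_0-\mu_2\|\le\|\lambda^*\|+\epsilon.
\]
\end{lem}
\begin{proof}
Let $\mu=u_0+w_0$ and $u_0=\vartheta\mu$ with $0\le\vartheta\le1$, so that $\lambda=\min(\vartheta,1-\vartheta)\mu$. Partition $\overline\Omega$ into
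\[
E_0=\{0<\vartheta<1,\ \W\lambda<\infty\},\qquad E_1=\{\vartheta\ge\tfrac12\}\setminus E_0,\qquad E_2=\{\vartheta<\tfrac12\}\setminus E_0.
\]
Then $w_0(E_1)+u_0(E_2)=\lambda(E_1\cup E_2)=\|\lambda^*\|$. Choose compact sets $K_l\subset E_l$ and a number $N$ such that $\mu(\overline\Omega\setminus\bigcup_lK_l)<\epsilon$ and
\[
\W\lambda\le N,\qquad \min(\vartheta,1-\vartheta)\ge1/N\qquad\text{on }K_0.
\]
The measures $\mu_1=u_0|_{K_0\cup K_1}$ and $\mu_2=w_0|_{K_0\cup K_2}$ satisfy the stated inequality. With $a=S_1\mu_1$ and $b=S_2\mu_2$, it remains to show that $F(a,b)$ is integrable over the part of $\Sigma$ where $t\le1$.

Take $\delta>0$ such that the mutual distances of the $K_l$ exceed $2\delta$. At points $x$ with $\dist(x,K_l)\ge\delta$, the contribution of $K_l$ to $a$ and $b$ is $O(t^L)$ for every $L$, uniformly in $x$.

\smallskip\noindent\textsc{Case 1} ($\dist(x,K_0)\ge\delta$). The point $x$ is also at distance at least $\delta$ from $K_1$ or from $K_2$. Hence $\min(a,b)=O(t^L)$ for every $L$, while $a+b=O(t^{-(d+1)/2})$. Using (F2) with $s=1+a+b$, and then (F1) on $[0,1]^2$, we get
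\[
F(a,b)\le C(1+a+b)^m\min(a,b).
\]
So $F(a,b)$ is bounded in this region.

\smallskip\noindent\textsc{Case 2} ($\dist(x,K_0)<\delta$). Let $\rho=2^{-j}$ with $j\ge0$, and let $\rho^2/4<t\le\rho^2$. Partition $\R^{d+1}$ into congruent cubes $Q$ of diameter $\rho$. With $\kappa$ as in \eqref{eq:upper}, put
\[
\lambda_Q=\lambda(Q\cap K_0),\qquad\omega_Q(x)=\exp\big(-2\kappa\dist(x,Q)^2/\rho^2\big).
\]
Then $\sum_Q\omega_Q\le C$ and $\int_\Gamma\omega_Q\le C\rho^d$. Also $G_i(t,x;0,y)\le C\rho^{-n_i}\omega_Q(x)^2$ for $y\in Q$. Since $\mu\le N\lambda$ on $K_0$ and $\dist(x,K_1\cup K_2)\ge\delta$, it follows that
\[
a\le C\rho^{-d-1}s,\qquad b\le C\rho^{-d}s,\qquad\text{where }s=\max\Big\{\rho^{d+1},\ \max_Q\omega_Q(x)\lambda_Q\Big\}.
\]
By (F2), \eqref{eq:Psi} and $\omega_Q\le1$,
\[
F(a,b)\le C\rho^{-d-2}s\Psi_\rho(s)\le CF(1,1)+C\rho^{-d-2}\sum_Q\omega_Q(x)\lambda_Q\Psi_\rho(\lambda_Q).
\]
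The integral of the right-hand side over $(\rho^2/4,\rho^2]\times\Gamma$ is at most
\[
C\rho^2+C\sum_Q\lambda_Q\Psi_\rho(\lambda_Q)\le C\rho^2+C\int_{K_0}\Psi_\rho\big(\lambda(B(y,\rho))\big)\,d\lambda(y).
\]
Summing over $j$ gives at most $C+C\int_{K_0}\W\lambda\,d\lambda$, which is finite.
\end{proof}

\subsection{Proof of existence}
\begin{proof}[Proof of Theorem \ref{thm:general}]
The first two data of the solution found in \S\ref{sec:limit} have overlap $\lambda'=\lambda-\sigma$. By Theorem \ref{thm:necessary} below, $\W\lambda'<\infty$ holds $\lambda'$-a.e. By \eqref{eq:maximal},
\[
\sup_{\rho>0}\frac{\lambda(B(x,\rho))}{\lambda'(B(x,\rho))}<\infty\qquad\text{for $\lambda'$-a.e. }x.
\]
Thus \eqref{eq:Psi} gives $\W\lambda<\infty$ $\lambda'$-a.e., which means that $\sigma\ge\lambda^*$. Lemmas \ref{lem:sigma} and \ref{lem:approx} give $\|\sigma\|\le\|\lambda^*\|$, so $\sigma=\lambda^*$.

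By uniqueness the limit does not depend on the subsequence. This proves (2), and hence existence when $\lambda^*=0$. The converse is Theorem \ref{thm:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\Psi_\rho(s)=\rho^{1-d}s$, so $\{\W\lambda=\infty\}$ is the set $P=\{\mathcal N*\lambda=\infty\}$. If $\lambda(P)=0$, then $\lambda$ is the increasing limit of the finite energy measures $\lambda|_{\{\mathcal N*\lambda\le n\}}$, so \eqref{eq:cap} holds.

The converse follows from the classical fact that $P$ is polar, whose proof we recall. If $P$ were not polar, restricting a finite energy measure would give $\mu\ne0$ with compact support in $P$ and with $\mathcal N*\mu$ bounded on that support. If $x'$ is a point of the support nearest to $x$, then $|x'-y|\le2|x-y|$ for $y$ in the support. So $\mathcal N*\mu$ is bounded everywhere. This contradicts $\int\mathcal N*\mu\,d\lambda=\int\mathcal N*\lambda\,d\mu=\infty$.

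The result now follows from Theorems \ref{thm:general} and \ref{thm:lip}.
\end{proof}

\section{$L^\infty$ bounds}\label{sec:bounds}
We prove Theorem \ref{thm:bounds}. The estimates use only $f\ge0$, and their constants are structural. As in the duality method \cite{Pierre}, the production of one species is controlled through the consumption of another. Here the control is pointwise. Write $g_n^\kappa(t,x)=t^{-n/2}e^{-\kappa|x|^2/t}$, with $\kappa$ as in \eqref{eq:upper}.

\subsection{A comparison of kernels}
\begin{lem}\label{lem:H}
For $x\in\Gamma$, $y\in\overline\Omega$ and $s<t$, the function
\[
H(t,x;s,y)=\int_s^t\!\!\int_\Omega g^\kappa_{d+2}(t-\tau,x-\xi)\,G_1(\tau,\xi;s,y)\,d\xi\,d\tau
\]
satisfies $c\,g_d^{4\kappa}(t-s,x-y)\le H(t,x;s,y)\le Cg_d^\kappa(t-s,x-y)$.
\end{lem}
\begin{proof}
We have $G_1\le Cg^\kappa_{d+1}$. By the convolution identity for Gaussians in $\R^{d+1}$, the inner integral is at most $C(t-\tau)^{-1/2}g_{d+1}^\kappa(t-s,x-y)$. Integration in $\tau$ gives the upper bound.

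By \eqref{eq:upper} there is $R$ such that the probability density $G_1(\tau,\cdot\,;s,y)$ has mass at least $\frac12$ in $B(y,R\sqrt{t-s})$ for all $\tau\in(s,t)$. For $\xi$ in this ball and $\tau<(s+t)/2$,
\[
\frac{|x-\xi|^2}{t-\tau}\le\frac{4|x-y|^2}{t-s}+4R^2.
\]
For these $\tau$ the inner integral is therefore at least $\frac12e^{-4\kappa R^2}g_{d+2}^{4\kappa}(t-s,x-y)$. This gives the lower bound.
\end{proof}

\subsection{The bound on $z$}
Since $u\ge0$, we have $\G_1f\le S_1u_0+\beta\G_1z$ in $(0,T)\times\Omega$. Also $G_3\le CH$, by \eqref{eq:upper} and Lemma \ref{lem:H}. Tonelli's theorem gives
\begin{align*}
\G_3f(t,x)&\le C\int_0^t\!\!\int_\Omega g_{d+2}^\kappa(t-\tau,x-\xi)\,\G_1f(\tau,\xi)\,d\xi\,d\tau\\
&\le C\int_{\overline\Omega}H(t,x;0,y)\,du_0(y)+C\beta\int_{\Sigma_t}H(t,x;s,y)z(s,y)\,dy\,ds.
\end{align*}
As $z\le S_3z_0+\G_3f$, we arrive at the linear inequality
\begin{equation}\label{eq:volterra}
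z\le C_1z^\circ+C_1\mathcal Kz,
\end{equation}
where
\[
z^\circ(t,x)=\int g_d^\kappa(t,x-y)\,d(u_0+z_0)(y),\qquad
\mathcal Kh(t,x)=\int_{\Sigma_t}g_d^\kappa(t-s,x-y)h(s,y)\,dy\,ds.
\]
By \eqref{eq:surf} and \eqref{eq:mass}, $\|\mathcal K^lz(t)\|_{L^1(\Gamma)}\le M_1(C_0t)^l/l!$. Iterating \eqref{eq:volterra} therefore gives
\[
z\le\sum_{l\ge0}C_1^{l+1}\mathcal K^lz^\circ.
\]

The term $\mathcal K^lz^\circ$ is the integral of a chain of $l+1$ Gaussians over times $0<s_1<\dots<s_l<t$, over $l$ points of $\Gamma$, and against $u_0+z_0$. For fixed times, one of the $l+1$ gaps has length at least $t/(l+1)$. Bound the corresponding Gaussian by $((l+1)/t)^{d/2}$. Then integrate out the $l$ surface variables using \eqref{eq:surf}, starting on either side of that gap. This yields
\[
\mathcal K^lz^\circ(t,x)\le M_1\Big(\frac{l+1}t\Big)^{d/2}\frac{(C_0t)^l}{l!}.
\]
Summation gives $\|z(t)\|_\infty\le CM_1t^{-d/2}$.

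For bounded data, $z^\circ\le C(\sqrt t\,\|u_0\|_\infty+\|z_0\|_\infty)$ and $\mathcal K^l1\le(C_0t)^l/l!$. Hence $\|z\|_\infty\le C(\|u_0\|_\infty+\|z_0\|_\infty)$.

\subsection{The bounds on $u$ and $w$}
We have $u\le S_1u_0+\beta\G_1z$, both in the bulk and on $\Sigma$, and $w\le S_2w_0+\beta\G_2z$. Splitting the time integral at $t/2$,
\[
\G_iz(t,x)\le Ct^{-n_i/2}\int_0^{t/2}\|z(s)\|_{L^1}\,ds+C\int_{t/2}^t(t-s)^{(d-n_i)/2}\|z(s)\|_\infty\,ds\le CM_1t^{1-n_i/2}.
\]
Together with $S_i\mu\le C\|\mu\|t^{-n_i/2}$, this proves the first estimate of Theorem \ref{thm:bounds}. For bounded data we use instead $\G_iz\le C\|z\|_\infty$ and $S_i\mu\le C\|\mu\|_\infty$.

In particular, $r$ is bounded on $(\tau,T)\times\Gamma$ for each $\tau>0$, and on $\Sigma$ if the data are bounded. The right-hand sides of \eqref{eq:duhamel} are then continuous for $t>0$, by continuity of the $G_i$ and \eqref{eq:surf}. Lemma \ref{lem:kernel}(3) shows that they are variational. This completes the proof of Theorem \ref{thm:bounds}.\qed

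\section{Continuous dependence}\label{sec:lip}
We prove Theorem \ref{thm:lip}. Let $U,W,Z$ be the differences of two solutions, and let $R=\beta Z-(f-\tilde f)$. Fix $0<\tau<t\le T$. On $(\tau,t)$ the functions $U,W,Z$ are bounded variational solutions with sources $R,R,-R$. Put
\[
E(s)=\|U(s)\|_{L^1(\Omega)}+\|W(s)\|_{L^1(\Gamma)}+\|Z(s)\|_{L^1(\Gamma)},\qquad Y=E(\tau)+\int_\tau^tE(s)\,ds.
\]
Our aim is to show that $E(t)\le CY$. All constants in this section are structural.

\subsection{The estimate for $u$ and $w$}
Monotonicity of $F$ gives the familiar sign property of a mutually absorbing pair,
\[
(f-\tilde f)(\sgn U+\sgn W)\ge0\quad\text{on }\Sigma,\qquad\text{where }\sgn0=0.
\]
Indeed, if the second factor is positive then $U,W\ge0$, and if it is negative then $U,W\le0$.

Let $t'\in(\tau,t]$. Let $0\le\varphi\in C^{1,2}([\tau,t']\times\overline\Omega)$ satisfy $\varphi=1$ on $\Gamma$ and $\nabla\varphi=0$ near $\partial D(0)$. Apply Lemma \ref{lem:kato} to $\pm U$ with weight $\varphi$ and to $\pm W$ with weight $1$. Adding the results and integrating by parts in $\Omega$, we find
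\begin{equation}\label{eq:pair}
\Big[\int_\Omega|U|\varphi+\int_\Gamma|W|\Big]_\tau^{t'}
\le\int_\tau^{t'}\Big(\int_\Omega|U|(\varphi_s+L_1^*\varphi)-\int_\Gamma|U|\,A_1\nabla\varphi\cdot\nu+2\beta\int_\Gamma|Z|\Big)ds.
\end{equation}
The choice $\varphi=1$ gives
\begin{equation}\label{eq:UW}
\|U(s)\|_{L^1(\Omega)}+\|W(s)\|_{L^1(\Gamma)}\le CY\qquad\text{for }\tau\le s\le t.
\end{equation}

\subsection{A boundary layer estimate}
There is no such sign property for $Z$. To control it, we first extract more from \eqref{eq:pair}.

Choose $\epsilon_0>0$ with $2\epsilon_0<\dist(\Gamma,\partial D(0))$, so small that $\dist(\cdot,\Gamma)$ and the nearest point projection $\Pi$ onto $\Gamma$ are $C^2$ on $\overline\Omega\cap\{\dist(\cdot,\Gamma)\le2\epsilon_0\}$. Let $\ell\in C^2(\overline\Omega)$ be a non-decreasing function of the distance to $\Gamma$. We take it equal to $\sqrt T\dist(\cdot,\Gamma)/\epsilon_0$ up to distance $\epsilon_0$, and constant beyond distance $2\epsilon_0$. Set
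\[
\zeta(s,x)=\frac{\ell(x)}{\sqrt{t-s}},\qquad\alpha=A_1\nabla\ell\cdot\nabla\ell.
\]
Then $0\le\alpha\le\Lambda$ for a structural constant $\Lambda$. The layer $\{\zeta<1\}$ lies within distance $\epsilon_0$ of $\Gamma$, so $\alpha\ge c>0$ there.

\begin{lem}\label{lem:layer}
We have
\[
I:=\int_\tau^t\Big(\frac1{t-s}\int_{\Omega\cap\{\zeta<1\}}|U|+\frac1{\sqrt{t-s}}\int_\Gamma|U|\Big)ds\le CY.
\]
\end{lem}
\begin{proof}
Let $\phi(\zeta)=c_0\int_\zeta^\infty e^{y-y^2/(4\Lambda)}\,dy$, with $c_0$ chosen so that $\phi(0)=1$. On $[0,\infty)$ we have $0<\phi\le1$, and $\phi'$ is negative and bounded. Moreover,
\[
\alpha\phi''+\frac\zeta2\phi'=\phi'\Big(\alpha+\frac\zeta2\Big(1-\frac\alpha\Lambda\Big)\Big)\le\alpha\phi'\le-c\mathbf 1_{\{\zeta<1\}}.
\]
The function $\varphi=\phi(\zeta)$ is admissible in \eqref{eq:pair} for $t'<t$, and
\[
\varphi_s+L_1^*\varphi=\frac{\alpha\phi''+\zeta\phi'/2}{t-s}+\frac{\phi'\,L_1^*\ell}{\sqrt{t-s}}
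\le-\frac{c}{t-s}\mathbf 1_{\{\zeta<1\}}+\frac C{\sqrt{t-s}}.
\]
On $\Gamma$ we have $\nabla\ell=-(\sqrt T/\epsilon_0)\nu$, so $A_1\nabla\varphi\cdot\nu\ge c(t-s)^{-1/2}$. Letting $t'\to t$ in \eqref{eq:pair} gives
\[
cI\le CY+C\int_\tau^t(t-s)^{-1/2}\|U(s)\|_{L^1(\Omega)}\,ds.
\]
The claim follows from \eqref{eq:UW}.
\end{proof}

\subsection{The estimate for $z$}
Given $\chi_0\in C(\Gamma)$ with $|\chi_0|\le1$, let $\chi$ solve
\[
\chi_s+L_3^*\chi=0\quad\text{on }[\tau,t)\times\Gamma,\qquad\chi(t)=\chi_0.
\]
The maximum principle and the interior Schauder estimates \cite[Chapter IV]{LSU}, applied in charts on cylinders of radius comparable to $\sqrt{t-s}$, give
\[
|\chi|\le1,\qquad|\nabla\chi|\le\frac C{\sqrt{t-s}},\qquad|\chi_s|+|\nabla^2\chi|\le\frac C{t-s}.
\]
Take a smooth $\eta\colon[0,\infty)\to[0,1]$ with $\eta(0)=1$ and $\eta=0$ on $[\frac12,\infty)$. Extend $\chi$ to the bulk by $\bar\chi(s,x)=\chi(s,\Pi x)\,\eta(\zeta(s,x))$. The chain rule gives
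\[
|\bar\chi|\le1,\qquad|\nabla\bar\chi|\le\frac C{\sqrt{t-s}},\qquad|\bar\chi_s+L_1^*\bar\chi|\le\frac C{t-s}\mathbf 1_{\{\zeta<1\}}.
\]

Test the equation for $U$ with $\bar\chi$, test the equation for $Z$ with $\chi$, and add. The reaction terms cancel. For $t'<t$ we are left with
\[
\Big[\int_\Omega U\bar\chi+\int_\Gamma Z\chi\Big]_\tau^{t'}
=\int_\tau^{t'}\Big(\int_\Omega U(\bar\chi_s+L_1^*\bar\chi)-\int_\Gamma U\,A_1\nabla\bar\chi\cdot\nu\Big)ds\le CI.
\]
Let $t'\to t$ and use \eqref{eq:UW} and Lemma \ref{lem:layer}. This gives $\int_\Gamma Z(t)\chi_0\le CY$. Taking the supremum over $\chi_0$, we obtain $\|Z(t)\|_{L^1(\Gamma)}\le CY$.

We have shown that $E(t)\le CE(\tau)+C\int_\tau^tE$ for all $t\in(\tau,T]$. By Gronwall's lemma, $E(t)\le CE(\tau)$. Finally, \eqref{eq:duhamel} gives
\[
E(\tau)\le\|u_0-\tilde u_0\|+\|w_0-\tilde w_0\|+\|z_0-\tilde z_0\|+3\|R\|_{L^1(\Sigma_\tau)},
\]
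and the last term vanishes as $\tau\to0$. This proves Theorem \ref{thm:lip}.\qed

\section{Initial traces}\label{sec:trace}
\subsection{Existence of the trace}
\begin{proof}[Proof of Theorem \ref{thm:trace}]
The triple is continuous for $t>0$ by Theorem \ref{thm:bounds}, and the two masses in \eqref{eq:mass} are constant on $(0,T]$. Estimate \eqref{eq:fL1} on $[\tau,T]$ is therefore uniform in $\tau$, so $z,f\in L^1(\Sigma)$.

Choose $\tau_n\to0$ such that $(u,w,z)(\tau_n)$ converges weakly-$*$ to some data. For $t>0$, $G_i(t,x;\tau_n,\cdot)\to G_i(t,x;0,\cdot)$ uniformly. We may thus pass to the limit in the representation formulae on $[\tau_n,T]$ and obtain \eqref{eq:duhamel}. The data are unique because a solution attains them weakly-$*$.
\end{proof}

\subsection{The necessary condition}
\begin{theorem}\label{thm:necessary}
Assume (F1) and (F2). If there is a solution with data $(u_0,w_0,z_0)$, then $\lambda=u_0\wedge w_0$ satisfies $\W\lambda<\infty$ $\lambda$-a.e.
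\end{theorem}

Near a typical point, and at a suitable scale $\rho$, only a small part of $\lambda$ has reacted by time $\rho^2$. Both $u$ and $w$ are then still large, and each such scale contributes to the finite integral of $f$.

\begin{proof}
For $x\in\operatorname{supp}\lambda$ and $j\in\mathbb Z$, write $\lambda_j=\lambda_j(x)=\lambda(B(x,2^{-j}))$ and $\psi_j=\psi_j(x)=\Psi_{2^{-j}}(\lambda_j)$. Call $j$ \emph{good} for $x$ if
\begin{equation}\label{eq:good}
2^{i(d+1)}\lambda_i\le2^{j(d+1)}\lambda_j\qquad\text{for all }i\le j.
\end{equation}

\noindent\textsc{Step 1} (\emph{good scales suffice}). The quantity $2^{i(d+1)}\lambda_i$ is positive and tends to zero as $i\to-\infty$. So it has a largest maximiser $i(j)$ over $i\le j$. This index is good, and $i(j)\ge i(0)$ for $j\ge0$. With $i=i(j)$, \eqref{eq:Psi} and (F1) give
\[
\psi_j\le\Psi_{2^{-j}}\big(2^{(i-j)(d+1)}\lambda_i\big)
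=2^{-j}\,\frac{F\big(2^{i(d+1)}\lambda_i,\,2^{i-j}2^{id}\lambda_i\big)}{2^{i(d+1)}\lambda_i}\le2^{i-j}\psi_i.
\]
Hence $\W\lambda(x)\le2\sum_{i\ge i(0),\ i\text{ good}}\psi_i$. It follows that $\W\lambda(x)<\infty$ as soon as
\begin{equation}\label{eq:goodsum}
\sum_{j\ge j_0,\ j\text{ good}}\psi_j(x)<\infty\qquad\text{for some }j_0.
\end{equation}

\noindent\textsc{Step 2} (\emph{one good scale}). Let $\tau\in(0,T)$, and let $\theta$ be the measure on $\Gamma$ with density $\int_0^\tau f(s,\cdot)\,ds$. For $\epsilon>0$, to be fixed independently of $\tau$, let
\[
D_\tau=\{x\in\operatorname{supp}\lambda:\ \theta(B(x,\rho))\le\epsilon\lambda(B(x,\rho))\text{ for all }\rho>0\}.
\]
By \eqref{eq:maximal},
\begin{equation}\label{eq:exceptional}
\lambda(\Gamma\setminus D_\tau)\le C\epsilon^{-1}\|f\|_{L^1(\Sigma_\tau)}.
\end{equation}
Take $j_0$ with $8\cdot4^{-j_0}\le\min(\tau,t_0,1)$, where $t_0$ is as in \eqref{eq:lower}. Let $x\in D_\tau$ and let $j\ge j_0$ be good for $x$. Put $\rho=2^{-j}$ and
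\[
Q_j(x)=(4\rho^2,8\rho^2)\times(\Gamma\cap B(x,\rho)),\qquad\text{so that }|Q_j(x)|\ge c\rho^{d+2}.
\]
By \eqref{eq:lower},
\begin{equation}\label{eq:free}
S_i\lambda\ge c_1\rho^{-n_i}\lambda_j\qquad\text{on }Q_j(x),\quad i=1,2.
\end{equation}

For $(t,\xi)\in Q_j(x)$ and $s<t$, we have $t-s\le8\rho^2$ and $|\xi-y|^2\ge\frac12|x-y|^2-\rho^2$. So \eqref{eq:upper} gives
\[
G_i(t,\xi;s,y)\le Ce^{-\kappa|x-y|^2/(8\rho^2)}g_{n_i}^\kappa(t-s,\xi-y).
\]
Integrating in $(t,\xi)$ with the help of \eqref{eq:surf}, we find
\[
\frac1{|Q_j(x)|}\int_{Q_j(x)}\G_if\le C\rho^{-n_i}\int_\Gamma e^{-\kappa|x-y|^2/(8\rho^2)}\,d\theta(y)\le C_2\,\epsilon\rho^{-n_i}\lambda_j.
\]
The last step is a sum over dyadic annuli. It uses $\theta(B(x,2^l\rho))\le\epsilon2^{l(d+1)}\lambda_j$ for $l\ge0$, which follows from $x\in D_\tau$ and \eqref{eq:good}.

The constants $c_1$ and $C_2$ are structural, and we fix $\epsilon=c_1/(8C_2)$. By Chebyshev's inequality, the two bounds $\G_if\le\frac12c_1\rho^{-n_i}\lambda_j$, $i=1,2$, hold together on at least half of $Q_j(x)$. We also have $u\ge S_1\lambda-\G_1f$ and $w\ge S_2\lambda-\G_2f$. On that half, \eqref{eq:free} therefore gives
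\[
u\ge\tfrac12c_1\rho^{-d-1}\lambda_j,\qquad w\ge\tfrac12c_1\rho^{-d}\lambda_j.
\]
By \eqref{eq:comp} and (F2), we conclude that
\begin{equation}\label{eq:box}
\int_{Q_j(x)}f\ge c\,\lambda_j(x)\psi_j(x),
\end{equation}
with $c>0$ independent of $x$ and $j$.

\smallskip\noindent\textsc{Step 3} (\emph{summation}). A ball of radius $\rho$ can be partitioned into $C_d$ Borel sets of diameter at most $\rho$. For $x$ in one of these sets, $B(x,\rho)$ contains that set. Hence
\[
\int_{B(\xi,2^{-j})}\frac{d\lambda(x)}{\lambda_j(x)}\le C_d\qquad\text{for all }\xi\text{ and }j.
\]
The intervals $(4\cdot4^{-j},8\cdot4^{-j})$ are disjoint. Thus \eqref{eq:box} and Tonelli's theorem give
\[
\int_{D_\tau}\sum_{j\ge j_0,\ j\text{ good}}\psi_j\,d\lambda
\le C\sum_{j\ge j_0}\int_{4\cdot4^{-j}}^{8\cdot4^{-j}}\!\!\int_\Gamma f(t,\xi)\int_{B(\xi,2^{-j})}\frac{d\lambda(x)}{\lambda_j(x)}\,d\xi\,dt\le C\|f\|_{L^1(\Sigma)}.
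\]
So \eqref{eq:goodsum} holds $\lambda$-a.e.\ on $D_\tau$. Letting $\tau\to0$ in \eqref{eq:exceptional} finishes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Within non-negative solutions, the class of data in Theorem \ref{thm:main} cannot be enlarged. Since every solution is bounded at positive times, results on long-time behaviour for bounded data, such as those in \cite{AET,CET}, apply from any positive time under their respective hypotheses. We have not treated immobile receptors, that is $\delta_\Gamma=0$. Nor have we identified the admissible data for binding laws that violate (F2), although Theorems \ref{thm:bounds}, \ref{thm:lip} and \ref{thm:trace} cover all such laws satisfying (F1).

\appendix
\section{Preliminary results}\label{sec:prelim}
\subsection{Fundamental solutions}
We use the following standard linear theory, which holds equally with any initial time in $[0,T)$.

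\begin{lem}\label{lem:kernel}
For $i=1,2,3$ there is a continuous function $G_i(t,x;s,y)\ge0$, defined for $0\le s<t\le T$ and $x,y\in X_i$, with the following properties.
\begin{enumerate}
\item There are positive structural constants $C,c,\kappa,t_0$ such that
\begin{align}
G_i(t,x;s,y)&\le C(t-s)^{-n_i/2}e^{-4\kappa|x-y|^2/(t-s)},\label{eq:upper}\\
G_i(t,x;s,y)&\ge c(t-s)^{-n_i/2}\qquad\text{if }|x-y|^2\le t-s\le t_0.\label{eq:lower}
\end{align}
\item $\int_{X_i}G_i(t,x;s,y)\,dx=1$, and for $s<\tau<t$,
\[
G_i(t,x;s,y)=\int_{X_i}G_i(t,x;\tau,\xi)\,G_i(\tau,\xi;s,y)\,d\xi.
\]
\item For $v_0\in L^2(X_i)$ and $h\in L^2(\Sigma)$, the unique variational solution of \eqref{eq:lin} with $v(0)=v_0$ is $S_iv_0+\G_ih$. For $i=1$ the same formula gives its trace on $\Sigma$.
\end{enumerate}
\end{lem}

These are Aronson's results \cite{Aronson} in their versions for conormal problems and for compact manifolds, see \cite{Daners,SC}. H\"older continuity and Harnack's inequality up to $\partial\Omega$ reduce to the interior statements by a bi-Lipschitz flattening and even reflection. The lower bound follows from Harnack's inequality, \eqref{eq:upper} and conservation of mass. Part (3) follows by testing with solutions of the adjoint problem.

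Since $|\Gamma\cap B(x,\rho)|\le C\rho^d$ for all $x\in\R^{d+1}$ and $\rho>0$, we also have
\begin{equation}\label{eq:surf}
\begin{gathered}
\int_\Gamma t^{-d/2}e^{-\kappa|x-y|^2/t}\,dy\le C_0\qquad\text{for all }x\in\R^{d+1},\\
\int_\Gamma G_i(t,x;s,y)\,dx+\int_\Gamma G_i(t,x;s,y)\,dy\le C(t-s)^{(d-n_i)/2}\le C(t-s)^{-1/2}.
\end{gathered}
\end{equation}

\subsection{Useful inequalities}
\begin{lem}[Kato's inequality]\label{lem:kato}
Let $v$ be a variational solution of \eqref{eq:lin} on $(\tau,t)$ with $h\in L^2$, and let $0\le\varphi\in C^1([\tau,t]\times X_i)$. Then
\[
\Big[\int_{X_i}v^+\varphi\Big]_\tau^t\le\int_\tau^t\!\!\int_{X_i}\big(v^+\varphi_s-(A_i\nabla v^++b_iv^+)\cdot\nabla\varphi\big)+\int_\tau^t\!\!\int_\Gamma h\varphi\,\mathbf 1_{\{v>0\}}.
\]
\end{lem}
\begin{proof}
Test with $\varphi\min(v^+/\epsilon,1)$. The term in which the gradient falls on the second factor contributes
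\[
-\frac1\epsilon\iint_{\{0<v<\epsilon\}}\varphi\,(A_i\nabla v+b_iv)\cdot\nabla v\le C\iint_{\{0<v<\epsilon\}}|\nabla v|
\]
to the right-hand side. This bound tends to zero with $\epsilon$, and the other terms converge by dominated convergence.
\end{proof}

Finally, for finite non-negative Borel measures $\lambda,\theta$ on $\R^{d+1}$ and $N>0$, the Besicovitch maximal inequality \cite[Theorem 2.19]{Mattila} states that
\begin{equation}\label{eq:maximal}
\lambda\Big(\Big\{x\in\operatorname{supp}\lambda:\ \sup_{\rho>0}\frac{\theta(B(x,\rho))}{\lambda(B(x,\rho))}>N\Big\}\Big)\le\frac{C_d\|\theta\|}N.
\end{equation}

\end{document}
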